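\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ddc}{dd^c}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}

\title{Analytic Bertini theorem for currents --- The case of arbitrary bidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an analytic Bertini theorem for closed positive currents of every bidegree. Outside a pluripolar set of parameters, slicing preserves all multiplicities and commutes with taking the pluripolar part.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
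\tableofcontents

\section{Introduction}
Let $m,n\geq1$, let $X=\Delta^m_z\times\Delta^n_\eta$ be a product of unit polydiscs, and let $X_\eta$ be the fiber over $\eta$. We measure the singularities of a closed positive current $T$ in two ways.

A \emph{fat point} $W$ is an analytic subspace supported at one point. If the components of $F$ generate its ideal, the \emph{multiplicity} $\nu(T,W)$ is Demailly's generalized Lelong number of $T$ for the weight $\log|F|$. It is the usual Lelong number when $W$ is reduced, and a Hilbert--Samuel multiplicity when $T$ is a cycle. The \emph{pluripolar part} $T^{\pp}$ is characterized as follows: $T^{\pp}$ is carried by a pluripolar set, and $T-T^{\pp}$ charges no pluripolar set. We prove that both pass to quasi-every fiber.

\begin{theorem}[Analytic Bertini theorem for currents]\label{thm:main}
Let $T$ be a closed positive current of bidimension $(p,p)$ on $X$, with $p\geq n$. There is a pluripolar set $P\subseteq\Delta^n_\eta$ such that, for $\eta\notin P$, the slices of $T$ and $T^{\pp}$ on $X_\eta$ exist and satisfy:
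\begin{enumerate}
\item[(i)] $\nu(T_\eta,W)=\nu(T,W)$ for every fat point $W\subseteq X_\eta$;
\item[(ii)] $(T_\eta)^{\pp}=(T^{\pp})_\eta$.
\end{enumerate}
\end{theorem}
The left-hand sides are computed in the manifold $X_\eta$. Thus $T_\eta$ has the same Lelong number as $T$ at every point of the fiber. If $T$ charges no pluripolar subset of $X$, then $T_\eta$ charges no pluripolar subset of $X_\eta$.

The conclusion on $P$ is optimal. Any pluripolar set lies in $\{u=-\infty\}$ for a psh function $u$ with zero Lelong numbers. For $m=1$, the current $\ddc\log(|z|^2+e^{u(\eta)})$ has zero Lelong numbers and no pluripolar part, while its slices over $\{u=-\infty\}$ are point masses.

In bidegree $(1,1)$, Boucksom conjectured that multiplier ideals commute with restriction outside a pluripolar set. After work of Fujino--Matsumura \cite{FM21}, this was proved by Xia for projective fibrations \cite{Xia22} and then in general \cite{Xia26}. In that bidegree, (i) is essentially a valuative form of Xia's theorem; see Remark~\ref{rmk:xia}. Earlier, Eckl \cite{Eck04}, building on work of Ben Messaoud, had studied Lelong numbers of $(1,1)$-currents on families of curves.

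In higher bidegree, Ben Messaoud and El Mir \cite{BM97,BM00} showed that slices exist outside a pluripolar set; see \cite{DS10} for compact fibers. Siu \cite{Siu74} showed that the Lelong number at one \emph{fixed} point is preserved by almost every linear section through it. For uniformly laminar currents in dimension two, the pluripolar part was related to polar subsets of transversals by Dujardin \cite{Duj05}. We know of no earlier proof of (ii) in general, even for almost every $\eta$. Fubini's theorem does not give it, because a set with pluripolar fibers, such as $\{z=\bar\eta\}$, need not be pluripolar.

The proof in \cite{Xia26} starts from the psh potential of $T$ and its Bergman kernels, which do not exist in higher bidegree. For (i), we use Demailly's potential \cite{Dem87} on each fiber. It is not quasi-psh in $\eta$, but its Levi form is bounded below in terms of a non-closed positive form on the base. Proposition~\ref{prop:criterion} passes from null sets to pluripolar sets under such a bound. We borrow from \cite{Xia26} the idea of isolating a singular point by an affine section and gluing along a boundary free of singularities.

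For (ii), one must control all pluripolar subsets of all fibers at once. The new tool is a Vitali-type covering lemma for the Monge--Amp\`ere capacity, Lemma~\ref{lem:vitali}.

The following consequences are proved in Section~\ref{sec:maps}. Manifolds are second countable and of pure dimension.
\begin{corollary}\label{cor:maps}
Let $f\colon Y\to Z$ be a holomorphic map of complex manifolds, and let $T$ be a closed positive current of bidimension $(p,p)$ on $Y$, with $p\geq\dim Z$ and Siu decomposition $T=\sum_jc_j[A_j]+R$. For $z$ outside a locally pluripolar set, the fiber $Y_z$ is smooth, \textup{(i)} and \textup{(ii)} hold for $T_z$, and
\[
 T_z=\sum_jc_j[A_j\cap Y_z]+R_z
\]
is the Siu decomposition of $T_z$.
\end{corollary}

\begin{corollary}\label{cor:linear}
Let $T$ be a closed positive current of bidimension $(p,p)$, $p\geq1$, on a complex manifold. For $H$ outside a pluripolar subset of a finite-dimensional base-point-free linear system, $T|_H$ is defined, has the same Lelong number as $T$ at every point of $H$, and satisfies $(T|_H)^{\pp}=T^{\pp}|_H$.
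\end{corollary}

The last corollary concerns deformations of psh singularities, which motivate \cite{Xia26}. Multiplier ideals do not determine Monge--Amp\`ere atoms: Li and Xia \cite{LX26} constructed a psh function with zero Lelong numbers and Monge--Amp\`ere measure $\delta_0$. Nevertheless, the atoms move analytically and keep their masses.
\begin{corollary}\label{cor:MA}
Let $D\subseteq\C^m$ and $G\subseteq\C^n$ be balls. Let $\Phi$ be psh near $\overline D\times\overline G$ and bounded near $\partial D\times\overline G$. There are at most countably many analytic sets $A_j\subseteq D\times G$, finite and proper over $G$, and constants $c_j>0$ and $c\geq0$ with the following property. For $\eta$ outside a pluripolar set, the atomic part of $(\ddc\Phi(\cdot,\eta))^m$ is
\[
 \sum_jc_j\sum_{(z,\eta)\in A_j}\delta_z,
\]
and its pluripolar part has total mass $c$.
\end{corollary}

\section{Preliminaries}

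\subsection{Conventions}
We put $\ddc=\frac i\pi\partial\bar\partial$, $\beta_z=\frac12\ddc|z|^2$, $\beta_\eta=\frac12\ddc|\eta|^2$ and $\beta=\beta_z+\beta_\eta$. Currents are positive in the weak sense. Inequalities between the forms that multiply them are meant in the strong sense. The trace measure of $T$ is $\sigma_T$. We write \emph{q.e.} for ``outside a pluripolar set''.

We use Bedford--Taylor theory \cite{BT82} freely. In particular, a Borel set is pluripolar if and only if it has capacity zero, if and only if all its compact subsets are pluripolar.

Theorem~\ref{thm:main} is local. We therefore fix balls $D\Subset\Delta_z^m$ and $G\Subset\Delta_\eta^n$, write $p=n+q$, and denote by $\pi\colon D\times G\to G$ the projection. For large $k$, let $T^k$ be the convolution of $T$ with a product of radial mollifiers in $z$ and $\eta$ of radius $1/k$.

We shall use the following standard fact.
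\begin{enumerate}
\item[(S)] An analytic set $A$ mapping holomorphically to an $n$-dimensional manifold is a countable union of locally closed submanifolds on which the map has constant rank. The pieces of rank less than $n$ have pluripolar image. Over the complement of that image, the fibers have dimension at most $\dim A-n$, and every point of $A$ lies on a local holomorphic section contained in $A$.
\end{enumerate}

The next lemma is a form of the Chern--Levine--Nirenberg inequality. The classical form is the case where $U$ is closed and $R=0$.
\begin{lemma}\label{lem:CLN}
Let $K$ be a compact subset of an open set $\Omega\subseteq\C^N$. Let $U$ be a negative current of bidimension $(k,k)$ on $\Omega$ with $\ddc U\geq-R$, where $R$ is closed and positive. For smooth psh functions $v_i$ on $\Omega$ with $|v_i|\leq1$,
\[
 \int_K(-U)\wedge\ddc v_1\wedge\dots\wedge\ddc v_k\leq C_{K,\Omega}\bigl(\|U\|_\Omega+\|R\|_\Omega\bigr).
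\]
\end{lemma}
\begin{proof}
We may assume that $K$ lies in the unit ball $\mathbb B\Subset\Omega$. Take $\rho=A(|x|^2-1)$ with $\rho<-4$ on $K$, and replace $v_i$ by a regularized maximum of $v_i-2$ and $\rho$. Then $v_i=\rho$ near $\partial\mathbb B$ and $0\leq v_i-\rho\leq A$. If $S$ is a product of $k-1$ of the forms $\ddc v_j$, $\ddc\rho$, Stokes' theorem gives
\[
 \int_{\mathbb B}(-U)\wedge\ddc(v_i-\rho)\wedge S\leq A\int_{\mathbb B}R\wedge S=A\int_{\mathbb B}R\wedge(\ddc\rho)^{k-1}.
\]
Now replace the $v_i$ by $\rho$ one at a time.
\end{proof}

\subsection{Multiplicities}
Let $S$ be a closed positive current of bidimension $(q,q)$ on a Stein manifold. Let $F$ be a holomorphic map to some $\C^\ell$ with $\{|F|\leq r_0\}$ compact. For $r\leq r_0$, put
\[
 \nu(S,F,r)\coloneqq r^{-2q}\int_{|F|<r}S\wedge\bigl(\tfrac12\ddc|F|^2\bigr)^q,\qquad \nu(S,F)\coloneqq\lim_{r\to0}\nu(S,F,r).
\]
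We recall three results of Demailly \cite{Dem87}, \cite[Chapter~III, \S\S5, 7, 8]{Dem12}.
\begin{enumerate}
\item[(L1)] The function $\nu(S,F,r)$ increases with $r$. For smooth convex increasing $g$,
\[
 \int_{|F|<r}S\wedge\bigl(\ddc g(\log|F|)\bigr)^q=g'(\log r)^q\,\nu(S,F,r).
\]
In particular $\nu(S,F^{\otimes N},r)=N^q\nu(S,F,r^{1/N})$.
\item[(L2)] If $|F|$ and $|F'|$ are comparable near their common zero set, then $\nu(S,F)=\nu(S,F')$.
\item[(L3)] If $F_b$ depends holomorphically on $b$, and the sets $\{|F_b|\leq r_0\}$ are locally uniformly compact, then $\{b:\nu(S,F_b)\geq c\}$ is analytic for every $c>0$.
\end{enumerate}
For $q=0$, (L3) follows from the case $q=1$ by taking the product with a disc.

Fix a smooth decreasing function $\vartheta$, constant on $[0,1/4]$ and zero on $[1,\infty)$, with $-\int_0^1 u^q\vartheta'(u)\,du=1$. Put
\[
 \varphi_{F,r}\coloneqq r^{-2q}\vartheta(|F|^2/r^2)\bigl(\tfrac12\ddc|F|^2\bigr)^q.
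\]
Then $\langle S,\varphi_{F,r}\rangle=-\int_0^1u^q\vartheta'(u)\,\nu(S,F,r\sqrt u)\,du$. This increases with $r$, and
\begin{equation}\label{eq:sandwich}
 \nu(S,F,r/2)\leq\langle S,\varphi_{F,r}\rangle\leq\nu(S,F,r).
\end{equation}
By continuity in $b$ and compactness, if $\nu(S,F_b)<c$ for all $b$ in a compact set, then $\langle S,\varphi_{F_b,r}\rangle<c$ on that set for some $r>0$.

\subsection{Slices}
For a real test form $\varphi$ of bidegree $(q,q)$ on $D\times G$, put $h_\varphi\coloneqq\pi_*(T\wedge\varphi)$. Since $dh_\varphi=\pi_*(T\wedge d\varphi)$, this is a function of bounded variation, with
\begin{equation}\label{eq:BV}
 |dh_\varphi|\leq C\|\varphi\|_{C^1}\,\pi_*\sigma_T .
\end{equation}
We say that \emph{the slice exists at $a$} if $a$ is a Lebesgue point of every $h_\varphi$.

If $\varphi|_{X_a}=0$, then $|h_\varphi|\leq C|\eta-a|\,h_{\chi\beta_z^q}$ for a suitable cutoff $\chi$. So the Lebesgue value at $a$ depends only on $\varphi|_{X_a}$. It defines a closed positive current $T_a$ on the fiber. The definition is local and independent of coordinates. If $T=\ddc\Phi$ and $\Phi(\cdot,a)\not\equiv-\infty$, then $T_a=\ddc\Phi(\cdot,a)$.

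The following result is due to Ben Messaoud and El Mir \cite{BM97}. We include a proof adapted to our definition.
\begin{proposition}\label{prop:slices}
The slice exists outside a Borel pluripolar subset of $G$.
\end{proposition}
\begin{proof}
Put $\Theta=\pi_*(T\wedge\beta^{q+1})$. Let $u$ be the subharmonic Newtonian potential (logarithmic if $n=1$) of the finite measure $\Theta\wedge\beta_\eta^{n-1}$. We have $\pm\ddc h_\varphi\leq C_\varphi\Theta$. Hence both functions $Cu\pm h_\varphi$ have subharmonic representatives for large $C$, and these are finite wherever $u$ is. A subharmonic function has a Lebesgue point wherever it is finite. It remains to show that $\{u=-\infty\}$ is pluripolar.

Let $\lambda$ be a smooth radial psh function on $\C^n_\xi$, strictly psh near $0$ and equal to $\log|\xi|$ for $|\xi|\geq1$. Put $\lambda_k(\xi)=\lambda(2^k\xi)-k\log2$ and
\[
 K_k\coloneqq(\lambda_k-\lambda_{k+1})\sum_{j=0}^{n-1}(\ddc\lambda_k)^j\wedge(\ddc\lambda_{k+1})^{n-1-j}.
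\]
This strongly positive form is supported in $\{|\xi|\leq2^{-k}\}$ and has mass $O(4^{-k})$. It dominates $c\,4^{k(n-1)}\beta_\xi^{n-1}$ on $\{|\xi|\leq c\,2^{-k}\}$, and
\[
 \ddc K_k=(\ddc\lambda_k)^n-(\ddc\lambda_{k+1})^n.
\]
Fix an open set $G'\Subset G$ and a large $k_0$. For $a\in G'$, put
\[
 I_l(a)\coloneqq\sum_{k_0\leq k<l}\int\Theta\wedge K_k(\cdot-a).
\]
By the lower bound on $K_k$, we have $I_l(a)\uparrow\infty$ whenever $u(a)=-\infty$.

Apply Lemma~\ref{lem:CLN} in the variables $(z,\eta,\xi)$, with
\[
 U=-(T\wedge\beta^{q+1})\otimes\sum_{k_0\leq k<l}K_k,\qquad R=(T\wedge\beta^{q+1})\otimes(\ddc\lambda_{k_0})^n,
\]
and $v_i=v(\eta-\xi)$. It gives $\int_{G'}I_l\,(\ddc v)^n\leq C$, uniformly in $l$ and in the smooth psh function $v$ on $G$ with $|v|\leq1$. Since $I_l$ is continuous, such a bound also holds for nonsmooth $v$. Thus $G'\cap\{u=-\infty\}$ has capacity zero.
\end{proof}

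The definition gives the disintegration formula
\begin{equation}\label{eq:fubini}
 T\wedge\beta_\eta^n=\int_GT_\eta\,\beta_\eta^n .
\end{equation}
It also shows that $T^k_\eta\to T_\eta$ weakly wherever the slice exists.

For almost every $a$, the ball of center $a$ and radius $R$ has $\pi_*\sigma_T$-measure $O(R^{2n})$. At such a point, \eqref{eq:BV}, Poincar\'e's inequality and summation over dyadic radii give
\begin{equation}\label{eq:lip}
 R^{-2n}\int_{|\eta-a|<R}|\langle T_\eta-T_a,\varphi\rangle|\,\beta_\eta^n\leq C_aR\|\varphi\|_{C^1}
\end{equation}
for all small $R$ and all test forms $\varphi$ on $D$.

\section{A pluripolarity criterion}
Call a family of positive $(1,1)$-forms $\Gamma$ on $G$, with locally bounded coefficients, \emph{admissible} if, for every $G'\Subset G$,
\[
 \sup\int_{G'}\Gamma\wedge\ddc v_1\wedge\dots\wedge\ddc v_{n-1}<\infty.
\]
The supremum runs over the family and over all smooth psh functions $v_i$ on $G$ with $|v_i|\leq1$. The forms need not be closed. By Lemma~\ref{lem:CLN}, the family
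\begin{equation}\label{eq:Gamma}
 \Gamma_k\coloneqq\beta_\eta+\pi_*(T^k\wedge\beta^{q+1})
\end{equation}
is admissible.

Call a family of locally Lipschitz functions $f\colon G\to[0,1]$ \emph{tame} if the forms $df\wedge d^cf$ are admissible. This is a variant of boundedness in the complex Sobolev space of Dinh--Sibony and Vigny \cite{DS06a,Vig07}. The product of two tame families is tame.

\begin{lemma}\label{lem:tame}
Let $\Gamma$ range over an admissible family.
\begin{enumerate}
\item[(a)] Fix a smooth $\psi\colon\mathbb R\to[0,1]$ whose derivative has compact support. The functions $\psi(h)$, where $h$ is smooth, $\ddc h\geq-\Gamma$ and $|h|\beta_\eta\leq\Gamma$, form a tame family.
\item[(b)] Let $\theta$ range over a tame family. The functions $\theta(1-E)$, where $E$ is locally Lipschitz near $\supp\theta$ and satisfies $0\leq E\leq1$ and $\ddc E\geq-\Gamma$ there, form a tame family.
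\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\ddc v_1\wedge\dots\wedge\ddc v_{n-1}$ be as above, and let $\chi\geq0$ be a test function.

(a) Take $g$ with $g''=(\psi')^2$ and $g=0$ near $-\infty$. Then $0\leq g'\leq C$ and $0\leq g(h)\leq C(1+|h|)$. Hence
\[
 d\psi(h)\wedge d^c\psi(h)\leq\ddc g(h)+C\Gamma.
\]
Multiply by $\chi S$ and move $\ddc$ onto $\chi$.

(b) Put $\zeta=\chi\theta$. Integrate by parts in the inequality $\int\zeta^2E(\ddc E+\Gamma)\wedge S\geq0$ and apply Cauchy--Schwarz. This gives
\[
 \int\zeta^2\,dE\wedge d^cE\wedge S\leq4\int d\zeta\wedge d^c\zeta\wedge S+2\int\zeta^2\,\Gamma\wedge S,
\]
and the claim follows from the Leibniz rule.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $(f_{t,k})_{t,k\geq1}$ be a tame double sequence. Suppose that $f_t\coloneqq\lim_kf_{t,k}$ exists q.e.\ for each $t$, and that $f_t\to0$ almost everywhere. Then $\liminf_tf_t=0$ q.e.
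\end{proposition}
\begin{proof}
Otherwise $\liminf_tf_t>0$ on a non-pluripolar compact set $K\subseteq G$. Let $v$ be the relative extremal function of $K$ in a ball containing $\overline G$. The measure $\mu=(\ddc v)^n$ is nonzero, is carried by $K$, and charges no pluripolar set. Take smooth psh functions $v_j\downarrow v$ on $G$. Take also cutoffs $\chi,\chi_1$ with $\chi=1$ on $K$ and $\chi_1=1$ on $\supp\chi$.

For $l\geq j$, put $w=v_j-v_l$ and $S=\sum_{i=0}^{n-1}(\ddc v_j)^i\wedge(\ddc v_l)^{n-1-i}$. For $f$ in the family, tameness and Cauchy--Schwarz give
\[
 \Bigl|\int\chi f\bigl((\ddc v_j)^n-(\ddc v_l)^n\bigr)\Bigr|^2
 =\Bigl|\int d(\chi f)\wedge d^cw\wedge S\Bigr|^2
 \leq C\int\chi_1\,dw\wedge d^cw\wedge S.
\]
Since $dw\wedge d^cw\leq\frac12\ddc w^2+w\,\ddc v_l$, the last integral is at most
\[
 C\int_{\supp\chi_1}(v_j-v)\,(\beta_\eta+\ddc v_j+\ddc v_l)^n.
\]
This tends to $0$ as $j\to\infty$, uniformly in $l$, because $v_j\to v$ in capacity. Letting $l\to\infty$, we obtain numbers $\varepsilon_j\to0$, independent of $t$ and $k$, such that
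\[
 \int f_{t,k}\,d\mu\leq\int\chi f_{t,k}\,(\ddc v_j)^n+\varepsilon_j.
\]
Let $k$, then $t$, then $j$ tend to infinity. We get $\int f_t\,d\mu\to0$, which contradicts Fatou's lemma.
\end{proof}

\section{Multiplicities of the slices}

\subsection{Families of fat points and notation}
Let $\mathcal P$ be the space of polynomial maps $\C^m\to\C^\ell$ of degree at most a fixed number, where $\ell>m$. Write $F_b$ for the map $b\in\mathcal P$. Let $B\subseteq\mathcal P$ be a ball and $L\subseteq D$ a compact set such that
\[
 |F_b|>1\quad\text{on }\overline D\setminus L\qquad(b\in B).
\]
For $N\geq1$ and $(b,a)\in B\times G$, put
\[
 \Lambda_N(b,a)\coloneqq N^{-q}\,\nu\bigl(T,(F_b^{\otimes N},\eta-a)\bigr).
\]
By (L3), the sets $\{\Lambda_N\geq c\}$ are analytic in $B\times G$.

The ideal of a fat point is generated by polynomials. After shrinking $D$ and multiplying the generators by a large constant, any fat point of a fiber becomes the zero scheme of some $F_b|_D$. Countably many choices of $(D,G,\mathcal P,B)$ suffice for this. Hence Theorem~\ref{thm:main}(i) reduces to showing that, for q.e.\ $a\in G$,
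\begin{equation}\label{eq:goal}
 \nu(T_a,F_b)=\Lambda_1(b,a)\qquad\text{for all }b\in B.
\end{equation}

\subsection{The almost-everywhere case}
Let $b(\eta)\in B$ depend holomorphically on $\eta$ in a ball $G'\subseteq G$. Put $F(z,\eta)=F_{b(\eta)}(z)^{\otimes N}$ and $H_a=(F,\eta-a)$. Since $F(z,\eta)-F(z,a)=O(|\eta-a|)$, (L2) gives $\nu(T,H_a)=N^q\Lambda_N(b(a),a)$.

By the binomial formula, $\nu(T,H_a,R)=\sum_{j=0}^nM_j(a,R)$, where
\[
 M_j(a,R)\coloneqq\binom p{n-j}R^{-2p}\int_{|H_a|<R}T\wedge\bigl(\tfrac12\ddc|F|^2\bigr)^{q+j}\wedge\beta_\eta^{n-j}\geq0.
\]
By \eqref{eq:fubini},
\begin{equation}\label{eq:M0}
 M_0(a,R)=\int_{|\xi|<1}\nu\Bigl(T_{a+R\xi},\,F(\cdot,a+R\xi),\,R\sqrt{1-|\xi|^2}\Bigr)\,d\kappa(\xi),
\end{equation}
where $\kappa=\binom pn(1-|\xi|^2)^q\beta_\xi^n$ is a probability measure on the unit ball.

\begin{lemma}\label{lem:section}
For $N\geq1$ and $c>0$, the following are equivalent:
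\begin{enumerate}
\item[(a)] $\Lambda_N(b(\eta),\eta)\geq c$ for every $\eta\in G'$;
\item[(b)] $\nu(T_\eta,F_{b(\eta)})\geq c$ for almost every $\eta\in G'$;
\item[(c)] $\nu(T_\eta,F_{b(\eta)})\geq c$ for every $\eta\in G'$ at which the slice exists.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (c) implies (b). Assume (b). Then \eqref{eq:M0} gives $M_0\geq N^qc$, whence (a). Moreover, by \eqref{eq:sandwich}, $\pi_*(T\wedge\varphi_{F,r})\geq N^qc$ almost everywhere. The same holds for its Lebesgue values, and letting $r\to0$ gives (c).

Assume (a), and let $\chi\geq0$ be a test function on $G'$. On $\{|F|<R\}$ we have
\[
 \ddc|F|^2\leq4R^2\ddc\log(|F|^2+R^2).
\]
Integrate first in $a$ and then apply Lemma~\ref{lem:CLN}. For $j\geq1$ this gives
\[
 \int\chi(a)M_j(a,R)\,\beta_a^n\leq CR^{-2q}R^{2(q+j)}|\log R|^{q+j}\longrightarrow0.
\]
By \eqref{eq:M0} and dominated convergence,
\[
 \limsup_{R\to0}\int\chi(a)M_0(a,R)\,\beta_a^n\leq N^q\int\chi(\eta)\,\nu(T_\eta,F_{b(\eta)})\,\beta_\eta^n.
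\]
Since $\sum_jM_j\geq N^qc$ and $\chi$ is arbitrary, (b) follows.
\end{proof}

\begin{proposition}\label{prop:ae}
For q.e.\ $a\in G$, we have $\nu(T_a,F_b)\geq\Lambda_1(b,a)$ for all $b\in B$. For almost every $a\in G$, equality holds for all $b\in B$.
\end{proposition}
\begin{proof}
Put $N=2q+2$. Apply (S) to the analytic sets $\{\Lambda_1\geq c\}$ and $\{\Lambda_N\geq c\}$ with $c>0$ rational. For q.e.\ $a$, each of their points over $a$ lies on a local section inside the same set. Lemma~\ref{lem:section} therefore gives, for q.e.\ $a$,
\[
 \Lambda_N(b,a)=\Lambda_1(b,a)\leq\nu(T_a,F_b)\qquad(b\in B).
\]

It remains to prove $\Lambda_N(b,a)\geq\nu(T_a,F_b)$ whenever \eqref{eq:lip} holds at $a$. Use \eqref{eq:M0} for the constant section $b$. Fix $\delta\in(0,1)$ and put $r=(\delta R)^{1/N}$. For $|\xi|^2\leq1-\delta^2$, the integrand is at least $N^q\langle T_{a+R\xi},\varphi_{F_b,r}\rangle$, by (L1) and \eqref{eq:sandwich}. Since $\|\varphi_{F_b,r}\|_{C^1}=O(r^{-2q-1})$, estimate \eqref{eq:lip} gives
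\[
 N^{-q}M_0(a,R)\geq\kappa\bigl(\{|\xi|^2\leq1-\delta^2\}\bigr)\,\nu(T_a,F_b)-O(Rr^{-2q-1}).
\]
The error tends to $0$ with $R$, because $N>2q+1$. Let $R\to0$ and then $\delta\to0$.
\end{proof}

\subsection{The exceptional set}
\begin{proposition}\label{prop:qe}
Let $c_0>0$. Suppose that $\sup_{b\in B}\nu(T_\eta,F_b)\leq c_0$ for almost every $\eta\in G$. Then the same holds for q.e.\ $\eta\in G$.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the cone of closed positive currents of bidimension $(q,q)$ on $D$, with the weak topology.

\medskip\noindent\textbf{Step 1}. We construct a potential, following \cite{Dem87}. Take cutoffs $\chi,\chi_1$ on $D$ with $\chi=1$ near $L$ and $\chi_1=1$ near $\supp\chi$. For $S\in\mathcal C$, $b\in B$ and $0<|\tau|\leq1$, put
\[
 \|S\|\coloneqq\int\chi_1\,d\sigma_S,\qquad \phi\coloneqq\tfrac12\log\bigl(|F_b(z)|^2+|\tau|^2\bigr),
\]
\[
 V_S(b,\tau)\coloneqq\int_D\chi\,\phi\,(\ddc\phi)^q\wedge S.
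\]
On $\{|F_b|\geq1\}$, and in particular on $\supp d\chi$, the function $\phi$ and its derivatives are uniformly bounded. We claim that
\begin{gather}
 V_S(b,\tau)=-\int_{|\tau|}^1\nu(S,F_b,r)\,\frac{dr}r+O(\|S\|),\label{eq:V1}\\
 V_S(b,\tau)-V_S(b',\tau)=O(\|S\|)\qquad\text{if }|b-b'|=O(|\tau|).\label{eq:V2}
\end{gather}

Put $\omega(r)=r^2/(r^2+|\tau|^2)$. By (L1), the measure $S\wedge(\ddc\phi)^q$ gives mass $\omega(r)^q\nu(S,F_b,r)$ to $\{|F_b|<r\}$. Integration by parts in $r$ yields
\[
 V_S(b,\tau)=-\int_0^1\omega(r)^{q+1}\nu(S,F_b,r)\,\frac{dr}r+O(\|S\|).
\]
Now $\nu(S,F_b,r)\leq C\|S\|$, and $\int_0^1|\omega^{q+1}-1_{r>|\tau|}|\,dr/r$ is bounded. This proves \eqref{eq:V1}.

For \eqref{eq:V2}, let $\phi'$ correspond to $b'$, so that $\phi-\phi'=O(1)$. Up to terms supported on $\supp d\chi$, integration by parts identifies the difference with
\[
 \sum_{j=0}^q\int\chi(\phi-\phi')(\ddc\phi)^j\wedge(\ddc\phi')^{q-j}\wedge S.
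\]
Each measure $\chi(\ddc\phi)^j\wedge(\ddc\phi')^{q-j}\wedge S$ has mass $O(\|S\|)$, as one sees for $q\geq1$ by moving one $\ddc$ onto $\chi$. This proves \eqref{eq:V2}.

Next regard $V=V_{T^k_\eta}(b,\tau)$ as a function of $(b,\tau,\eta)$. Its Levi form is the integral along $D$ of
\[
 \chi(\ddc\phi)^{q+1}\wedge T^k+\gamma\wedge T^k,\qquad \gamma\coloneqq\bigl(\ddc(\chi\phi)-\chi\ddc\phi\bigr)\wedge(\ddc\phi)^q.
\]
The first term is positive. The form $\gamma$ involves only $(b,\tau,z)$, is bounded, and is supported on $\supp d\chi$. Hence $\gamma\geq-C\chi_1(\beta_{b,\tau}+\beta_z)^{q+1}$, where $\beta_{b,\tau}=\ddc(|b|^2+|\tau|^2)$. For degree reasons, only the terms $\beta_{b,\tau}\wedge\beta_z^q$ and $\beta_z^{q+1}$ survive the integration. With $\Gamma_k$ as in \eqref{eq:Gamma}, we obtain
\begin{equation}\label{eq:levi}
 \ddc V\geq-C_0\|T^k_\eta\|\,\beta_{b,\tau}-C_0\Gamma_k.
\end{equation}
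The same computation shows that $V_S+C_0\|S\|(|b|^2+|\tau|^2)$ is psh for each fixed $S\in\mathcal C$.

\medskip\noindent\textbf{Step 2}. Call $S_0\in\mathcal C$ \emph{bad} if $c_1\coloneqq\nu(S_0,F_{b_1})>c_0$ for some $b_1\in B$. We attach to each bad current some data taken from a countable list.

The sets $Z_c=\{b\in B:\nu(S_0,F_b)\geq c\}$, $c>0$, are analytic. They are nowhere dense, since $\ell>m$ and so a generic $F_b$ has no zeros. A decreasing sequence of analytic sets is locally stationary. Hence $Z_c=Z_{c_1}$ near $b_1$ for some rational $c\in(c_0,c_1)$.

Cut $Z_c$ transversally by a rational affine subspace near a regular point close to $b_1$. We obtain $d\geq1$ and a rational affine map $y\mapsto b(y)$ on $\C^d$, sending $\{|y|\leq3\}$ into $B$, such that
\begin{equation}\label{eq:bad}
 \nu(S_0,F_{b(y_0)})>c\quad\text{for some }|y_0|<1,
\end{equation}
and $\nu(S_0,F_{b(y)})<c$ for $1\leq|y|\leq2$. For suitable positive rationals $M$ and $r$, the current $S_0$ then belongs to the open set
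\[
 \mathcal U\coloneqq\bigl\{S\in\mathcal C:\|S\|<M,\ \langle S,\varphi_{F_{b(y)},r}\rangle<c\text{ for }1\leq|y|\leq2\bigr\}.
\]

The topology of $\mathcal C$ is defined by countably many real test forms. Choose finitely many of them, $\varphi_i$, and bump functions $\psi_i$ from a fixed countable family, so that
\[
 \theta(S)\coloneqq\prod_i\psi_i(\langle S,\varphi_i\rangle)\in[0,1]
\]
satisfies $\theta(S_0)>0$ and $\supp\theta\subseteq\mathcal U$. There are only countably many data $(c,b(\cdot),\mathcal U,\theta)$. We fix one.

\medskip\noindent\textbf{Step 3}. For $S\in\mathcal U$ and $t\geq1$, consider the Kiselman transform \cite{Kis78}
\[
 U_{S,t}(y)\coloneqq\min_{0\leq s\leq t}\Bigl(V_S(b(y),e^{-s})+C_0M\bigl(|b(y)|^2+e^{-2s}\bigr)+cs\Bigr).
\]
It is continuous, and psh on $\{|y|<3\}$ by Kiselman's minimum principle. By \eqref{eq:V1} and \eqref{eq:sandwich}, uniformly in $S$ and $t$,
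\[
 -Ct\leq U_{S,t}\leq C\quad\text{for }|y|\leq2,\qquad U_{S,t}\geq-C\quad\text{for }1\leq|y|\leq2.
\]
Fix $\varrho=A_1|y|^2-A_2$ with $\varrho<-C$ on $\{|y|=1\}$ and $\varrho>C$ on $\{|y|=2\}$. Define a continuous psh function on $\C^d$ by
\[
 \Psi=\Psi_{S,t}\coloneqq
 \begin{cases}
 U_{S,t},&|y|\leq1,\\
 \max(U_{S,t},\varrho),&1\leq|y|\leq2,\\
 \varrho,&|y|\geq2,
 \end{cases}
\]
and consider its energy
\[
 \mathcal E_t(S)\coloneqq\sum_{j=0}^d\int(\Psi-\varrho)\,(\ddc\Psi)^j\wedge(\ddc\varrho)^{d-j}.
\]
All the measures in this sum have the same mass $m_0$ on $\{|y|<3\}$, and the energy is Lipschitz in $\Psi$ for the uniform norm. Hence $\mathcal E_t$ is continuous on $\mathcal U$, and $-C_1t\leq\mathcal E_t\leq C_1$ for some $C_1>0$. We establish three properties.

\smallskip
(a) \emph{If $\sup_B\nu(S,F_b)\leq c_0$, then $\mathcal E_t(S)$ is bounded in $t$.}

Indeed, $\nu(S,F_{b(y)},r')<c$ for some $r'>0$ and all $|y|\leq2$. By \eqref{eq:V1}, $U_{S,t}$ is bounded below there, independently of $t$.

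\smallskip
(b) \emph{If $S$ satisfies \eqref{eq:bad}, then $\limsup_t\mathcal E_t(S)/t<0$.}

Put $\alpha=\nu(S,F_{b(y_0)})-c>0$, and take $s=t$ in the definition of $U_{S,t}$. By \eqref{eq:V1} and \eqref{eq:V2}, for large $t$ we have $\Psi\leq-\alpha t+C$ on the ball $\{|y-y_0|\leq e^{-t}\}$. Put
\[
 w\coloneqq\frac\alpha2\max(\log|y-y_0|,-t)-\frac{\alpha t}4.
\]
For large $t$, the set $\Omega=\{|y|<3,\ \Psi<w\}$ is relatively compact in $\{|y|<3\}$ and contains that ball. The comparison principle gives
\[
 \int_\Omega(\ddc\Psi)^d\geq\int_\Omega(\ddc w)^d=(\alpha/2)^d.
\]
We have $\Psi-\varrho\leq C$ everywhere and $\Psi-\varrho\leq C-\alpha t/4$ on $\Omega$. Therefore $\mathcal E_t(S)\leq C'-(\alpha/2)^d\alpha t/4$.

\smallskip
(c) \emph{On the open set $\{\eta:T^k_\eta\in\mathcal U\}$, the function $\mathcal E_t(T^k_\eta)$ is locally Lipschitz and satisfies $\ddc\mathcal E_t(T^k_\eta)\geq-C\Gamma_k$, with $C$ independent of $t$ and $k$.}

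The Lipschitz property holds because $V$ is smooth. Near any point of this set, choose a Hermitian form $Q(\eta)$ with $C_0\Gamma_k\leq\ddc Q\leq2C_0\Gamma_k$. By \eqref{eq:levi} and the minimum principle, $U_{T^k_\eta,t}(y)+Q(\eta)$ is psh in $(y,\eta)$. Hence so is $\Psi+Q$. Suppose first that $\Psi$ is smooth. Differentiating under the integral gives $\ddc\mathcal E_t=\int_{|y|<3}(\ddc\Psi)^{d+1}$, and therefore
\[
 \ddc\mathcal E_t+(d+1)m_0\,\ddc Q=\int_{|y|<3}\bigl(\ddc(\Psi+Q)\bigr)^{d+1}\geq0.
\]
The inequality for continuous $\Psi$ follows by convolution, which changes $\varrho$ and $Q$ only by constants.

\medskip\noindent\textbf{Step 4}. For integers $t\geq1$, the function
\[
 f_t(S)\coloneqq\theta(S)\,\frac{C_1-\mathcal E_t(S)}{2C_1t}\in[0,1],
\]
extended by zero outside $\mathcal U$, is continuous on $\mathcal C$. Each function $h(\eta)=\langle T^k_\eta,\varphi_i\rangle$ satisfies $\ddc h\geq-C\Gamma_k$ and $|h|\beta_\eta\leq C\Gamma_k$. By Lemma~\ref{lem:tame}(a), the functions $\theta(T^k_\eta)$ form a tame family. By (c) and Lemma~\ref{lem:tame}(b), so do the functions $f_{t,k}(\eta)\coloneqq f_t(T^k_\eta)$.

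As $k\to\infty$, these converge q.e.\ to $f_t(T_\eta)$. By (a) and the hypothesis, $f_t(T_\eta)\to0$ almost everywhere. Proposition~\ref{prop:criterion} shows that $\liminf_tf_t(T_\eta)=0$ outside a pluripolar set.

If $T_\eta$ is bad, then (b) gives $\liminf_tf_t(T_\eta)>0$ for the data attached to $T_\eta$ in Step~2. Thus $\eta$ lies in one of countably many pluripolar sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For each rational $c_0>0$, cover the open set $\{\Lambda_1<c_0\}$ by countably many products of balls $B'\times G'$ contained in it. By Proposition~\ref{prop:ae}, the hypothesis of Proposition~\ref{prop:qe} holds on each of them. Hence, for q.e.\ $a$, we have $\nu(T_a,F_b)\leq\Lambda_1(b,a)$ for all $b\in B$. The opposite inequality is in Proposition~\ref{prop:ae}, and \eqref{eq:goal} follows.
\end{proof}

\section{Pluripolar parts of the slices}

\subsection{A covering lemma}
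For a relatively compact set $K$, compact or open, in a bounded hyperconvex domain, let $u_K$ be its upper semicontinuous relative extremal function. Then $\capa(K)$ is the total mass of $(\ddc u_K)^{\dim}$. For compact $K$, this measure is carried by $K$, and $u_K=-1$ q.e.\ on $K$. Capacities below are relative to $D$, $G$ or $D\times G$.

The capacity is far from additive. The next lemma says that any finite family can be thinned until its capacities almost add up, while keeping a fixed fraction of the capacity of the union.
\begin{lemma}[Vitali lemma for the capacity]\label{lem:vitali}
Let $K_1,\dots,K_l\subseteq G$ be compact. There are compact sets $K_j'\subseteq K_j$ whose union $K'$ satisfies
\[
 \sum_j\capa(K_j')\leq4\cdot8^n\capa(K'),\qquad \capa\Bigl(\bigcup_jK_j\Bigr)\leq2^n\capa(K').
\]
\end{lemma}
\begin{proof}
We first claim that, if $E$ and $E'$ are compact and $u_E\geq-1/2$ on $E'$, then
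\begin{equation}\label{eq:increment}
 \capa(E')\leq4\cdot8^n\bigl(\capa(E\cup E')-\capa(E)\bigr).
\end{equation}
Put $u=u_E$ and $u'=u_{E\cup E'}\leq u$. We have $\capa(E)=\int(-u)(\ddc u)^n$, and likewise for $u'$. Integration by parts \cite{Ceg04} gives
\begin{align*}
 \capa(E\cup E')-\capa(E)&=\sum_{j=0}^n\int(u-u')(\ddc u)^j\wedge(\ddc u')^{n-j}\\
 &\geq\int(u-u')(\ddc u')^n.
\end{align*}
The set $\Omega=\{u'<u+\frac18u_{E'}-\frac14\}$ contains $E'$ up to a pluripolar set, and $u-u'>1/4$ on it. As in \cite{Kol98}, the comparison principle yields
\[
 8^{-n}\capa(E')\leq\int_\Omega\bigl(\ddc(u+\tfrac18u_{E'})\bigr)^n\leq\int_\Omega(\ddc u')^n\leq4\int(u-u')(\ddc u')^n.
\]
This proves \eqref{eq:increment}.

Now define inductively
\[
 K_j'\coloneqq K_j\cap\bigl\{u_{K_1'\cup\dots\cup K_{j-1}'}\geq-\tfrac12\bigr\},\qquad u_\varnothing=0.
\]
These sets are compact by upper semicontinuity. Summing \eqref{eq:increment} gives the first inequality.

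On $K_j\setminus K_j'$ we have $u_{K'}<-1/2$, and q.e.\ on $K_j'$ we have $u_{K'}=-1$. Hence $2u_{K'}\leq u_{\bigcup K_j}$. The second inequality follows from the comparison principle.
\end{proof}

\subsection{Currents with no pluripolar part}
Fix balls $D'\Subset D$ and $G'\Subset G$.
\begin{lemma}\label{lem:integral}
There is a constant $C$, independent of $T$, such that for all psh functions $\Psi$ on $D\times G$ and $v$ on $G$ with values in $[-1,0]$,
\[
 \int_{G'}\Bigl(\int_{D'}|\Psi(\cdot,\eta)|\,d\sigma_{T_\eta}\Bigr)(\ddc v)^n\leq C\int_{D\times G}|\Psi|\,d\sigma_T.
\]
\end{lemma}
\begin{proof}
Work on an intermediate relatively compact product. For smooth $\Psi$ and $v$, with $T^k$ in place of $T$, the inequality is Lemma~\ref{lem:CLN} with $U=\Psi\,T^k\wedge\beta_z^q$ and $R=0$. The inner integral is then continuous in $\eta$, so the smoothness of $v$ can be dropped. Let $k\to\infty$, using Fatou's lemma and the fact that $T_\eta^k\to T_\eta$ q.e. Finally, approximate $\Psi$ from above and use monotone convergence.
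\end{proof}

\begin{proposition}\label{prop:np}
If $T$ charges no pluripolar set, then for q.e.\ $\eta$ the slice $T_\eta$ charges no pluripolar subset of the fiber.
\end{proposition}
\begin{proof}
\textbf{Step 1}. Put
\[
 \omega(\varepsilon)\coloneqq\sup\Bigl\{\int_{D\times G}|u_O|\,d\sigma_T:O\subseteq D'\times G'\text{ open},\ \capa(O)\leq\varepsilon\Bigr\}.
\]
We claim that $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. If $\capa(O_i)\to0$, then $u_{O_i}\to0$ in $L^1$, because
\[
 \capa(\{u_{O_i}<-s\})\leq s^{-m-n}\capa(O_i).
\]
Along a subsequence, $\sum_iu_{O_i}$ is psh and not identically $-\infty$. Then $u_{O_i}\to0$ q.e., hence $\sigma_T$-almost everywhere. The claim follows by dominated convergence.

\medskip\noindent\textbf{Step 2}. Fix $\delta>0$. Let $Z$ be the set of $\eta\in G'$ such that $T_\eta$ gives trace mass greater than $\delta$ to some compact pluripolar subset of $D'$. It suffices to prove that $Z$ is pluripolar. We discard the set of Proposition~\ref{prop:slices}.

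Given $\varepsilon>0$, enumerate as $E_1,E_2,\dots$ the finite unions of closed rational balls in $D'$ that have capacity less than $\varepsilon$. The Borel sets
\[
 Z_j\coloneqq\{\eta\in G':\sigma_{T_\eta}(E_j)>\delta\}
\]
cover $Z$, since a compact pluripolar set has neighborhoods of arbitrarily small capacity.

Take any compact sets $K_j\subseteq Z_j$, $1\leq j\leq l$, and let $K_j'$ and $K'$ be given by Lemma~\ref{lem:vitali}. By B\l ocki's theorem \cite{Blo00}, the capacity of a product of compact sets is the product of their capacities. Hence
\[
 \capa\Bigl(\bigcup_jE_j\times K_j'\Bigr)\leq\varepsilon\sum_j\capa(K_j')\leq C_2\varepsilon,\qquad C_2\coloneqq4\cdot8^n\capa(\overline{G'}).
\]
Choose an open neighborhood $O\subseteq D'\times G'$ of this compact set with $\capa(O)\leq2C_2\varepsilon$.

Apply Lemma~\ref{lem:integral} with $\Psi=u_O$ and $v=u_{K'}$. Since $u_O=-1$ on $O$, the inner integral exceeds $\delta$ for every $\eta\in K'$. Thus $\delta\capa(K')\leq C\omega(2C_2\varepsilon)$, and
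\[
 \capa\Bigl(\bigcup_{j\leq l}K_j\Bigr)\leq2^nC\delta^{-1}\omega(2C_2\varepsilon).
\]
By inner regularity, the same bound holds for $\capa(\bigcup_jZ_j)$. Letting $\varepsilon\to0$ along a sequence, we see that $Z$ is contained in a Borel set of capacity zero.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proposition}\label{prop:pp}
Let $\Psi\leq0$ be psh near $\overline D\times\overline G$. If $T$ is carried by $\{\Psi=-\infty\}$, then for q.e.\ $\eta\in G$ the slice $T_\eta$ is carried by $\{\Psi(\cdot,\eta)=-\infty\}$.
\end{proposition}
\begin{proof}
Take smooth psh functions $u_t\downarrow e^\Psi$ near $\overline D\times\overline G$ with $0\leq u_t\leq1$. Let $\chi\geq0$ be a test function on $D$, and put
\[
 h_{t,k}(\eta)\coloneqq\int\chi u_t\,d\sigma_{T^k_\eta}.
\]
Since $2\,du_t\wedge d^cu_t\leq\ddc u_t^2$, we have $\ddc(\chi u_t)\geq-C(\beta+\ddc u_t^2)$. So $h_{t,k}$ satisfies the hypotheses of Lemma~\ref{lem:tame}(a) for the forms
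\[
 C\pi_*\bigl((\beta+\ddc u_t^2)\wedge T^k\wedge\beta_z^q\bigr),
\]
which are admissible by Lemma~\ref{lem:CLN}.

Take $\psi$ as in Lemma~\ref{lem:tame}(a), vanishing exactly on $(-\infty,0]$. As $k\to\infty$ and then $t\to\infty$, the tame family $\psi(h_{t,k})$ converges q.e.\ to $\psi(\int\chi e^\Psi\,d\sigma_{T_\eta})$. This limit vanishes almost everywhere by \eqref{eq:fubini}, hence q.e.\ by Proposition~\ref{prop:criterion}. Let $\chi$ run through a sequence increasing to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Josefson's theorem \cite{Jos78}, near $\overline D\times\overline G$ we have $T^{\pp}=1_{\{\Psi=-\infty\}}T$ for some psh function $\Psi\leq0$. The restriction of a closed positive current to a complete pluripolar set is closed, by the Skoda--El Mir theorem in the form of \cite[Remark~1.9]{BEGZ}. So both $T^{\pp}$ and $T-T^{\pp}$ are closed and positive, and for q.e.\ $\eta$,
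\[
 T_\eta=(T^{\pp})_\eta+(T-T^{\pp})_\eta.
\]
For q.e.\ $\eta$ we have $\Psi(\cdot,\eta)\not\equiv-\infty$. The first summand is then carried by a pluripolar subset of the fiber, by Proposition~\ref{prop:pp}. The second charges no such subset, by Proposition~\ref{prop:np}.
\end{proof}

\section{Holomorphic maps and applications}\label{sec:maps}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
Put $n=\dim Z$ and $q=p-n$. The critical locus of $f$ contains no local section, so its image is locally pluripolar by (S). Cover its complement by countably many product charts and apply Theorem~\ref{thm:main}. If the base or the fibers have dimension zero, there is nothing to prove. This gives (i) and (ii).

By (S), for q.e.\ $z$, the fiber $Y_z$ meets each $A_j$ in dimension at most $q$. It also meets the singular locus of each $A_j$, and each Lelong upper level set of $R$, in dimension less than $q$. By (i), the Lelong upper level sets of $R_z$ then have dimension less than $q$.

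The slice of $[A_j]$ is supported on $A_j\cap Y_z$ and, by (i), has Lelong number $1$ at its generic points. By the support theorem, it equals $[A_j\cap Y_z]$. Finally, apply Lemma~\ref{lem:integral} with $\Psi=-1$ to the tails of $\sum_jc_j[A_j]$. It shows that the slices of these tails decrease to zero q.e.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $Y=\{(x,H):x\in H\}$ be the incidence manifold. Its projection to the given manifold is a submersion. Pull-back by a submersion preserves Lelong numbers. It also preserves pluripolar parts, by Fubini's theorem, since almost all fibers of a pluripolar subset of a product are pluripolar. Apply Corollary~\ref{cor:maps} to the pull-back of $T$ and to the projection $(x,H)\mapsto H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MA}]
Assume that $D$ is the unit ball, and take smooth psh functions $\Phi_j\downarrow\Phi$. Choose a shell inside $D$, close to $\partial D$, on which $\Phi$ is bounded. There, take a regularized maximum of $\Phi_j$ with a fixed function $A\log(|z|/r)$. In this way we may assume that $\Phi$ and all the $\Phi_j$ equal $A\log(|z|/r)$ near $\partial D$. This does not affect the atomic or pluripolar part of $(\ddc\Phi(\cdot,\eta))^m$.

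The closed positive forms $T_j=(\ddc\Phi_j)^m$ are supported in $L\times G$ for a fixed compact set $L\subseteq D$. We bound their masses as for horizontal currents in \cite{DS06b}. For a small linear map $\lambda\colon\C^m\to\C^n$, the push-forward of $T_j$ by $\eta+\lambda z$ is constant over a given smaller ball. By Stokes' theorem it equals $A^m$, its value for $\lambda=0$. A finite sum of the forms $(\eta+\lambda z)^*\beta_\eta^n$ dominates a positive multiple of $\beta^n$. Hence the $T_j$ have locally bounded masses, and a subsequence converges to a closed positive current $T$.

Let $\psi$ be a smooth psh function of $z$. The functions $h_j=\pi_*(\psi T_j)$ are psh and uniformly bounded. Integration by parts along the fibers shows that they decrease with $j$. By \cite[Chapter~III, \S4]{Dem12}, their limit is
\[
 h(\eta)=\int_D\psi\,(\ddc\Phi(\cdot,\eta))^m.
\]
So $h$ is a bounded psh function representing $\pi_*(\psi T)$, and every point is a Lebesgue point of $h$. Any test function on $D$ is a difference of two such $\psi$. Therefore $T_\eta=(\ddc\Phi(\cdot,\eta))^m$ wherever the slice exists.

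Corollary~\ref{cor:maps}, with $q=0$, now describes the atoms. The sets $A_j$ are contained in $L\times G$, so they are finite and proper over $G$. The current $T^{\pp}$ is closed and its support is proper over $G$, so $\pi_*T^{\pp}$ is a constant $c$. By Theorem~\ref{thm:main}(ii), $(T_\eta)^{\pp}$ has mass $c$ for q.e.\ $\eta$.
\end{proof}

\begin{remark}\label{rmk:xia}
Our proofs do not use the theorem of \cite{Xia26}, and they give another route to it. In \cite[Section~4]{Xia26}, Boucksom's conjecture is reduced by means of Bergman kernels to the following assertion. Let $U(z,\eta)=\log\|F_\eta(z)\|^2$ be psh, where each $F_\eta$ is a holomorphic map to a Hilbert space. If $F_\eta$ has no zero for almost every $\eta$, then it has no zero for q.e.\ $\eta$.

This assertion is proved there with fine pluripotential theory. It also follows from Theorem~\ref{thm:main}(i). Indeed, $U(\cdot,\eta)$ has Lelong number at least $2$ at a zero of $F_\eta$. For q.e.\ $\eta$, such a zero therefore lies in the analytic set where $U$ has Lelong number at least $2$. This set is contained in $\{U=-\infty\}$, so its projection is Lebesgue null, and hence pluripolar by (S).
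\end{remark}

\end{document}
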